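\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\newcommand{\bsq}{\hfill$\blacksquare$}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\begin{center}
{\Large\bf A Reversal Law for Descent Classes\\[3pt] of Finite Coxeter Groups}\\[\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

A boustrophedon that works at both ends of a Young tableau shows that reversing any stretch of an up-down pattern changes its ribbon Schur function by a Schur-positive or Schur-negative amount, the sign being given by two lexicographic comparisons. The law extends to the descent representations of all finite Coxeter groups. In type $B_n$ (or $C_n$) the maximal descent representations turn out to be indexed by the Farey intervals of order $n+1$.

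\section{Introduction}

The {\em pattern} of a sequence $\pi_1,\ldots,\pi_m$ of distinct numbers is the binary word $x=x_1\cdots x_{m-1}$ in which $x_i=1$ exactly when $\pi_i>\pi_{i+1}$. Let $\beta(x)$ count the permutations of $\{1,\ldots,m\}$ with pattern $x$, and let $E_x(j)$ count those among them that end in $j$. Then \cite{dB70}
\begin{equation}\label{plow}
E_{x0}(j)=\sum_{i<j}E_x(i),\qquad E_{x1}(j)=\sum_{i\ge j}E_x(i)\qquad(1\le j\le m+1).
\end{equation}
Each letter thus produces a row of partial sums, taken from the left for a $0$ and from the right for a $1$. The patterns $01001$ and $00101$, which differ by a reversal of the first four letters, give
\begin{equation}\label{tri}
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccc}
&&&&&1\\
&&&&0&&1\\
&&&1&&1&&0\\
&&0&&1&&2&&2\\
&0&&0&&1&&3&&5\\
9&&9&&9&&8&&5&&0
\end{array}
\qquad\qquad
\begin{array}{ccccccccccc}
&&&&&1\\
&&&&0&&1\\
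&&&0&&0&&1\\
&&1&&1&&1&&0\\
&0&&1&&2&&3&&3\\
9&&9&&8&&6&&3&&0
\end{array}
\end{equation}
with $\beta=40$ and $\beta=35$.

For an alternating pattern, \eqref{plow} generates the Seidel--Entringer--Arnold triangle, on which Millar, Sloane and Young \cite{MSY96} based their boustrophedon transform. Their paper ends with a referee's proposal to pursue the subject in other root systems. What ties the triangle to root systems is an extremal property. Alternating patterns maximize $\beta$ \cite{Niv68}, \cite{dB70}; Springer \cite{Spr71} found the largest descent class of every finite Coxeter group; and Arnold \cite{Arn92} built triangles that compute its size in the classical types.

Behind these results lies the general problem of comparing two descent classes. Each class carries a representation whose dimension is the size of the class \cite{Sol68}, so one can ask which of these representations contain which. For the symmetric group this asks when a difference of two ribbon Schur functions is Schur-positive.

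Ehrenborg and Mahajan \cite{EM98} proved many inequalities between the numbers $\beta(x)$, and generalized the transform of \cite{MSY96} in the process. King, Welsh and van Willigenburg \cite{KWvW08} and Tom and van Willigenburg \cite{TvW18} proved Schur-positivity for certain ways of moving a cell or exchanging two rows of a ribbon, under conditions on the row lengths. There are related inequalities for products, due to Lam, Postnikov and Pylyavskyy \cite{LPP07}; see \cite{LN26} for recent extensions. Conjectures about the extremal ribbons are stated in \cite{MvW12}.

We show that {\em any} two patterns related by reversing a stretch have comparable ribbon Schur functions, and we say which is the larger (Theorem~\ref{th1}). The rule is the one that Ramharter \cite{Ram83} found for the denominators of semi-regular continued fractions. Our proof is local, and so it carries over to every finite Coxeter group (Theorem~\ref{th2}). It follows that a maximal descent representation has a Sturmian pattern along each leg of the Coxeter diagram. In type $B_n$ this condition is also sufficient (Theorem~\ref{th3}); we do not obtain a full classification for $D_n$ or the exceptional groups. Finally, we find the least ribbon with any prescribed row lengths, and show that there is a greatest one if at most three different lengths occur (Theorem~\ref{th4}).

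\section{The reversal law}

We write $\tilde x$ for the reverse of a word $x$. Words are compared lexicographically after the letter $\frac12$ has been appended to each, so that $00<0<01<\emptyset<10<1<11$.

A word $x$ of length $n-1$ describes a ribbon of $n$ cells, with $0$ for a step to the right and $1$ for a step up. The pattern of a standard Young tableau has a $1$ in place $i$ exactly when $i+1$ lies in a lower row than $i$. The Schur function of the ribbon is \cite{Ges84}
\begin{equation}\label{rib}
r_x=\sum_{\lambda\vdash n}\#\{\text{standard tableaux of shape $\lambda$ and pattern $x$}\}\;s_\lambda ,
\end{equation}
and $r_x=r_{\tilde x}$. We write $r_x\succ r_{x'}$ if $r_x-r_{x'}$ is a nonzero sum of Schur functions. This implies $\beta(x)>\beta(x')$.

\begin{theorem}\label{th1}
Let $x,y,z$ be binary words, possibly empty. If $z=\tilde z$ or $\tilde x=y$, then $r_{xzy}=r_{x\tilde zy}$. If
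\[
z<\tilde z\ \text{ and }\ \tilde x>y,\qquad\text{or}\qquad z>\tilde z\ \text{ and }\ \tilde x<y,
\]
then $r_{xzy}\succ r_{x\tilde zy}$. In the two remaining cases $r_{x\tilde zy}\succ r_{xzy}$.
\end{theorem}

In \eqref{tri}, for instance, $x=\emptyset$, $z=0100$, $y=1$, and the difference is $s_{33}$.

\paragraph{Proof.}
We use the following standard facts \cite[\S7.23 and Appendix~1]{Sta99}. For a standard tableau $Q$ with $m$ cells, let $\Delta Q$ be obtained by erasing the entry $1$, performing a jeu de taquin slide into the empty cell, and subtracting $1$ from all entries. Its pattern is that of $Q$ without the first letter. The {\em evacuation} $Q^*$ is $(\Delta Q)^*$ with $m$ placed in the cell vacated by the slide. Evacuation is an involution and reverses patterns.

If a permutation $\pi$ has Robinson--Schensted tableaux $(P,Q)$, then $\pi$ and $Q$ have the same pattern, and the tableaux of $\pi_m\cdots\pi_1$ are the transposes of $P$ and $Q^*$. The permutations with a given $P$ form a {\em Knuth class}, which is an equivalence class for the moves $acb\leftrightarrow cab$ and $bca\leftrightarrow bac$ ($a<b<c$) on three consecutive entries.

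The {\em content} of a cell is its column number minus its row number. The removable cells (corners) and the addable cells of a partition all have different contents, and we name them by their contents. Let $e(Q)$ be the corner containing $m$, and let $f(Q)=e(Q^*)$ be the corner vacated in forming $\Delta Q$. Define
\[
F^\lambda_z(a,b)=\#\{Q\text{ of shape $\lambda$ and pattern $z$}:\ f(Q)=a,\ e(Q)=b\}.
\]
By evacuation,
\begin{equation}\label{sym}
F^\lambda_{\tilde z}(a,b)=F^\lambda_z(b,a).
\end{equation}
Off the diagonal $a=b$, these numbers obey a rule like \eqref{plow} at both ends of the pattern at once. Put $I_0(a)=(-\infty,a)$ and $I_1(a)=(a,\infty)$.

\begin{prop}\label{pr1}
Let $\lambda$ have $m\ge3$ cells, let $a\ne b$ be corners of $\lambda$, and let $\kappa$ be $\lambda$ with both removed. For letters $p,q$ and a word $w$ of length $m-3$,
\begin{equation}\label{two}
F^\lambda_{pwq}(a,b)=\sum_{c\in I_p(a)}\ \sum_{d\in I_q(b)}F^\kappa_w(c,d).
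\end{equation}
\end{prop}

\paragraph{Proof.}
Suppose $Q$ has shape $\lambda$, with $f(Q)=a$ and $e(Q)=b$. Let $Q^-$ be $Q$ without the entry $m$, and put $T=\Delta(Q^-)$. The slide in $Q$ ends at $a$, so it does not meet the corner $b$ and is also the slide in $Q^-$. Hence $T$ has shape $\kappa$.

Conversely, given a standard $T$ of shape $\kappa$, a reverse slide into $a$ determines $Q^-$, and we then put $m$ in $b$. Being the largest entry, $m$ cannot divert the forward slide before it reaches $a$, and there the slide stops because $a$ is a corner of $\lambda$. So $Q\mapsto T$ is a bijection onto the standard tableaux of shape $\kappa$.

The pattern of $T$ is that of $Q$ without its first and last letters. The last letter of the pattern of $Q$ is also that of $\Delta Q$, which is $T$ with a largest entry added in $b$. It is therefore $0$ if $e(T)<b$ and $1$ if $e(T)>b$. The first letter of the pattern of $Q$ is the last letter of the pattern of $(Q^-)^*$, which is $T^*$ with a largest entry added in $a$. It is therefore $0$ if $f(T)<a$ and $1$ if $f(T)>a$. \bsq

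\begin{prop}\label{pr2}
If $z<\tilde z$ and $a>b$, then $F^\lambda_z(a,b)\ge F^\lambda_z(b,a)$.
\end{prop}

\paragraph{Proof.}
We use induction on the length of $z$. Both sides vanish unless $a$ and $b$ are corners, so we may apply \eqref{two} with $z=pwq$. The same $\kappa$ appears on both sides.

If $z=0w1$, the left side is the sum of $F^\kappa_w(c,d)$ over $c<a$, $d>b$. The right side is its sum over the smaller region $c<b$, $d>a$.

Otherwise $p=q$ and $w<\tilde w$. The array $G(c,d)=F^\kappa_w(c,d)-F^\kappa_w(d,c)$ is antisymmetric, and by induction it is nonnegative for $c>d$. The difference of the two sides is
\[
\sum_{c<a,\ d<b}G(c,d)\quad\text{if }p=0,\qquad\qquad \sum_{c>a,\ d>b}G(c,d)\quad\text{if }p=1 .
\]
In the first sum the terms with $c<b$ cancel among themselves, and in the second the terms with $d>a$ do. All remaining terms have $c>d$. \bsq

\begin{prop}\label{pr3}
Let $z<\tilde z$ have length $m-1$, and let $0\le i,j\le m$. In any Knuth class of permutations of $\{1,\ldots,m\}$, among the $\pi$ satisfying
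\begin{equation}\label{ends}
\pi_1\le i,\qquad\pi_m\le j,
\end{equation}
at least as many have pattern $z$ as have pattern $\tilde z$. The inequality is strict for some class and some pair $(m,j)$, and also for some class and some pair $(i,m)$.
\end{prop}

\paragraph{Proof.}
Fix $P$, of shape $\lambda$. The entry $\pi_m$ is the one ejected from $P$ by reverse row bumping from the corner $e(Q)$. Compare two corners. The bumping path from the lower one displaces, in the row of the higher one, an entry no larger than the last entry of that row. In each row above, a weakly smaller incoming entry displaces a weakly smaller one. So $\pi_m$ is a weakly increasing function of $e(Q)$. Applying this to the reversed permutation shows that $\pi_1$ is a weakly decreasing function of $f(Q)$.

Thus \eqref{ends} says that $f(Q)\in A$ and $e(Q)\in B$, where $A$ is a final and $B$ an initial segment of the list of corners in increasing order. By \eqref{sym}, the difference of the two counts is
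\[
\sum_{a\in A,\ b\in B}\bigl(F^\lambda_z(a,b)-F^\lambda_z(b,a)\bigr).
\]
Terms with $a=b$ vanish. If $(a,b)\in A\times B$ and $a<b$, then $(b,a)\in A\times B$ too, and the two terms cancel. The rest are nonnegative by Proposition~\ref{pr2}.

For the last assertion, note that a row $E_x$ determines $x$. Indeed, by \eqref{plow} the row ends in zero exactly when $x$ ends in $1$, and its successive differences give back the preceding row. So $E_z\ne E_{\tilde z}$, and for some pair $(m,j)$ the totals over all Knuth classes differ. The map $\pi\mapsto(m+1-\pi_m,\ldots,m+1-\pi_1)$ exchanges the patterns $z$ and $\tilde z$, so the distributions of $\pi_1$ differ as well. This gives a pair $(i,m)$. \bsq

\medskip
We return to the theorem. If $\tilde x=y$, then $x\tilde zy$ is the reverse of $xzy$, so the cases of equality are clear. By reversing whole words and exchanging $z$ with $\tilde z$, we reduce the other cases to $z<\tilde z$, $\tilde x>y$. If $u$ is the longest common prefix of $\tilde x$ and $y$, we replace $z$ by $\tilde uzu$ and shorten $x$ and $y$ accordingly. We still have $z<\tilde z$. Now $x$ is empty or ends in $1$, $y$ is empty or begins with $0$, and they are not both empty.

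By \eqref{rib}, the coefficient of $s_\lambda$ in a ribbon Schur function counts the permutations with the given pattern in any one Knuth class of shape $\lambda$. Call the $m$ positions governed by $z$ the {\em window}. Divide the class into blocks, putting two permutations together if they agree outside the window and are Knuth equivalent inside it. Each block is a copy of a whole Knuth class on $m$ letters. On a block, the letters of the pattern that do not involve the window are constant, while the demands for a $1$ just before $z$ and a $0$ just after it take the form \eqref{ends}. Proposition~\ref{pr3}, summed over the blocks, shows that every Schur coefficient of $r_{xzy}-r_{x\tilde zy}$ is nonnegative.

Finally choose a pair $(i,j)$ that gives a strict inequality in Proposition~\ref{pr3}, with $i=m$ if $x$ is empty and $j=m$ if $y$ is empty. Put $1,\ldots,m$ in the window, with $i+\frac13$ before it and $j+\frac23$ after it where these positions exist. Continue outwards with distinct numbers obeying $x$ and $y$, and standardize. This produces a block on which the inequality is strict, and the theorem is proved. \bsq

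\section{Other root systems}

Let $W$ be a finite Coxeter group with set of simple generators $\Sigma$, and let $W_K$ be the subgroup generated by $K\subseteq\Sigma$. Put $\Des(w)=\{s\in\Sigma:\ell(ws)<\ell(w)\}$. We need three facts about the left cells $\Gamma$ of Kazhdan and Lusztig \cite{KL79}, each of which carries a representation $M(\Gamma)$ of dimension $|\Gamma|$.

First, $\Des$ is constant on left cells \cite[Proposition~2.4]{KL79}. We let $\rho_S$ be the direct sum of the $M(\Gamma)$ with descent set $S$.

Second, the basis elements $C_w$ with $\Des(w)\supseteq K$ span the left ideal generated by the antisymmetrizer of $W_K$, so that
\begin{equation}\label{ind}
\bigoplus_{S\supseteq K}\rho_S\ \cong\ \Ind_{W_K}^W\sgn .
\end{equation}
These relations determine the $\rho_S$ and identify them with Solomon's {\em descent representations} \cite{Sol68}. In type $A$ their Frobenius characteristics are the $r_x$.

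Third, suppose $s,t\in\Sigma$, $st$ has order $3$, and $\Des(w)$ contains exactly one of $s,t$. Just one of $ws$, $wt$ has the same property; call it $w^\star$. This {\em star operation} maps the left cell of $w$ onto a left cell that carries an isomorphic representation \cite[Theorem~4.2 and Corollary~4.3]{KL79}.

By a {\em chain} we mean a set $J=\{s_1,\ldots,s_{m-1}\}\subseteq\Sigma$, $m\ge3$, forming a diagram of type $A_{m-1}$ in this order, such that $s_2,\ldots,s_{m-2}$ have no neighbors outside $J$. Let $L$ and $R$ be the sets of neighbors of $s_1$ and of $s_{m-1}$ outside $J$. They are disjoint, since the diagram is a forest, and the edges leading to them may have any labels. The {\em pattern} of $S\subseteq\Sigma$ along a list of generators has a $1$ for each one that lies in $S$ and a $0$ for each one that does not.

\begin{theorem}\label{th2}
Let $J$ be a chain with $L\cup R\ne\emptyset$. Suppose that $S$ contains $L$, is disjoint from $R$, and has pattern $z<\tilde z$ along $J$. Let $S'$ have pattern $\tilde z$ along $J$ and agree with $S$ elsewhere. Then $\rho_{S'}$ is isomorphic to a proper subrepresentation of $\rho_S$.
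\end{theorem}

\paragraph{Proof.}
Let $V$ be the reflection representation, with simple roots $\alpha_s$ of squared length $2$. Fix a point $\xi^0$ inside the fundamental chamber and associate with $w$ the point $\xi=w^{-1}\xi^0$. Then $s\in\Des(w)$ if and only if $\langle\xi,\alpha_s\rangle<0$, and a coset $wW_J$ corresponds to a $W_J$-orbit.

Identify the span of the roots of $J$ with the vectors of sum zero in $\mathbb R^m$, by setting $\alpha_{s_r}=\varepsilon_{r+1}-\varepsilon_r$. Let $(\xi_1,\ldots,\xi_m)$ be the orthogonal projection of $\xi$ on this span. The group $W_J$ permutes these coordinates and fixes the orthogonal component of $\xi$. Taking the permutation $\pi$ with the same relative order as $\xi_1,\ldots,\xi_m$ therefore identifies each coset with the symmetric group. The pattern of $\Des(w)$ along $J$ becomes the pattern of $\pi$, and the star operations inside $J$ become the Knuth moves.

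Now let $u\notin J$. Evaluating on the roots of $J$, we see that on a fixed coset
\begin{equation}\label{lin}
\langle\xi,\alpha_u\rangle=\gamma_u+
\begin{cases}
c_u\,\xi_1&\text{if }u\in L,\\
-c_u\,\xi_m&\text{if }u\in R,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $c_u>0$ and $\gamma_u$ depends only on the coset. So the descents outside $J\cup L\cup R$ are constant on the coset, and the conditions $L\subseteq\Des(w)$ and $R\cap\Des(w)=\emptyset$ take the form \eqref{ends}. By Proposition~\ref{pr3}, every Knuth class in every coset has at least as many elements with descent set $S$ as with descent set $S'$.

Let $U$ be an irreducible representation of $W$. For $w$ in the left cell $\Gamma$, let $\omega(w)$ be the multiplicity of $U$ in $M(\Gamma)$, divided by $|\Gamma|$. The multiplicity of $U$ in $\rho_S$ is the sum of $\omega(w)$ over all $w$ with descent set $S$. Since $\omega$ is nonnegative and invariant under star operations, it is a nonnegative constant on each of our Knuth classes. Hence $U$ occurs in $\rho_S$ at least as often as in $\rho_{S'}$.

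It remains to show that the dimensions differ. Choose a pair $(i,j)$ giving a strict inequality in Proposition~\ref{pr3}, with $i=m$ if $L$ is empty and $j=m$ if $R$ is empty. The simple roots are a basis of $V$, so there is a point $\eta$ with all $\langle\eta,\alpha_{s_r}\rangle=1$ whose $W_J$-orbit has any prescribed constants $\gamma_u$ in \eqref{lin}. Choose them so that nothing in \eqref{lin} vanishes on the orbit, the conditions at $L$ and $R$ become \eqref{ends} for this pair, and the remaining signs are those required by $S$. After a small perturbation, $\eta$ lies in the same open chamber as some $w^{-1}\xi^0$. The coset $wW_J$ then has strictly more elements with descent set $S$ than with $S'$. \bsq

\paragraph{Remark.}
The theorem covers reversals that end at a multiple edge or at a branch node. Unlike Theorem~\ref{th1}, it leaves some reversals undecided, since a tie between the two sides may last until the chain can be extended no further. Example~\ref{ex2} shows that such representations can be incomparable.

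\section{Extremal patterns and examples}

Call $S$ {\em maximal} if $\rho_S$ is not isomorphic to a proper subrepresentation of any $\rho_{S'}$. A {\em leg} of the diagram is a path $s_1,\ldots,s_N$ in which $s_1,\ldots,s_{N-1}$ have no neighbors off the path and every edge, except possibly the last, is simple. The whole diagram of $B_n$ is a leg.

For $0<\theta<1$ let $c(\theta)$ be the infinite word with letters
\begin{equation}\label{sturm}
\fl{(i+1)\theta}-\fl{i\theta}\qquad(i=1,2,\ldots).
\end{equation}
A finite word is {\em characteristic} if it is a prefix of $c(\theta)$ for some irrational $\theta$, that is, of a characteristic Sturmian word. The characteristic words of length $n$ correspond to the intervals into which $(0,1)$ is cut by the fractions with denominator at most $n+1$.

\begin{theorem}\label{th3}
{\rm(a)} In any finite Coxeter group, the pattern of a maximal set along any leg is characteristic.

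{\rm(b)} In type $B_n$, a set is maximal if and only if its pattern is characteristic. The maximal descent representations are pairwise nonisomorphic, and there are $\varphi(1)+\varphi(2)+\cdots+\varphi(n+1)$ of them, where $\varphi$ is Euler's function.
\end{theorem}

\paragraph{Proof.}
Call a word {\em stable} if every proper prefix $z$ with $z<\tilde z$ is followed by $0$, and every proper prefix with $z>\tilde z$ is followed by $1$. If the pattern of $S$ along a leg is not stable, reversing an offending prefix strictly enlarges $\rho_S$. This is Theorem~\ref{th2}, with the chain numbered from $s_1$ if the next letter is $0$, and towards $s_1$ if it is $1$. So (a) follows from the next proposition.

Propositions~\ref{pr4} and~\ref{pr5} rest on known descriptions of special Sturmian words \cite{dL97}, \cite{Fic14}. We prove the forms we need.

\begin{prop}\label{pr4}
Every stable word is characteristic.
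\end{prop}

\paragraph{Proof.}
For a word $z$ of length $n-1$ with $k$ ones, put
\[
h_i=z_1+\cdots+z_{i-1},\qquad \sigma_i=h_i+h_{n+1-i}\quad(1\le i\le n),\qquad\theta_0=\frac{k+1}{n+1}.
\]
Then $\sigma_1=k$ and $\sigma_{i+1}-\sigma_i=z_i-\tilde z_i$. Suppose that $z$ is a prefix of $c(\theta)$ with $\theta$ irrational, so that $h_i=\fl{i\theta}$. Each $\sigma_i$ is then $\fl{(n+1)\theta}$ or one less. Looking at the first place where $\sigma_i$ changes, we find
\begin{equation}\label{next}
\fl{(n+1)\theta}=k\ \text{ if }z<\tilde z,\qquad\fl{(n+1)\theta}=k+1\ \text{ if }z>\tilde z .
\end{equation}
In these cases the next letter of $c(\theta)$ is the one that stability requires.

If $z=\tilde z$, all $\sigma_i$ equal $k$, and so
\[
\frac{h_i}{i}<\theta<\frac{k+1-h_i}{n+1-i},\qquad\frac{k-h_i}{n+1-i}<\theta<\frac{h_i+1}{i}.
\]
Each of these pairs of fractions has mediant $\theta_0$, whence
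\begin{equation}\label{pal}
h_i<i\theta_0<h_i+1\qquad(1\le i\le n).
\end{equation}
Irrationals just below and just above $\theta_0$ now show that both $z0$ and $z1$ are characteristic. The result follows by induction on the length. \bsq

\medskip
To prove (b) we shall prolong a pattern of type $B$ to an extremal pattern of type $A$. For $0\le k<n$, let $d(n,k)$ be the prefix of length $n-1$ of $c(\theta_0)$. It has $k$ ones. Up to rotation, its ribbon is the diagonal ribbon that McNamara and Pylyavskyy predicted to be maximal \cite[Conjecture~1.3]{MvW12}. If $k+1$ and $n+1$ are coprime, all its $\sigma_i$ equal $k$, so it is a palindrome.

\begin{prop}\label{pr5}
If $x$ has length $n-1$ and $k$ ones, then $r_{d(n,k)}\succ r_x$ unless $x$ is $d(n,k)$ or its reverse.
\end{prop}

\paragraph{Proof.}
As long as a word or its reverse is unstable, a reversal strictly increases its ribbon Schur function. So it suffices to show that if $z$ and $\tilde z$ are both characteristic, of length $n-1$ with $k$ ones, and $z\ge\tilde z$, then $h_i=\fl{i\theta_0}$ for all $i$.

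For a palindrome this is \eqref{pal}. Otherwise \eqref{next} gives $\theta>\theta_0$ and $\sigma_i\le k+1$. Thus $h_i\ge\fl{i\theta_0}$, and we must show that no $\delta_i=h_i-i\theta_0$ is positive. Suppose that $\delta_i>0$ is the largest of them.

If $2i\le n$, then $h_{2i}\ge2h_i$, so $\delta_{2i}\ge2\delta_i$. If $2i=n+1$, then $2\delta_i=\sigma_i-(k+1)\le0$. If $2i>n+1$, we use the partial sums $h'_j=k-h_{n+1-j}$ of $\tilde z$. Since $\tilde z$ is characteristic, $h'_{2j}\le2h'_j+1$, and for $j=n+1-i$ this reads $\delta_{2i-n-1}\ge2\delta_i$. Each case is a contradiction. \bsq

\medskip
We index the descent representations of $B_n$ by their patterns. They remember the rows of the triangle \eqref{plow}.

\begin{prop}\label{pr6}
In type $B_n$, if $\rho_x$ is isomorphic to a subrepresentation of $\rho_{x'}$, then $x$ and $x'$ have the same number of ones, and $E_x(j)\le E_{x'}(j)$ for all $j$.
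\end{prop}

\paragraph{Proof.}
An element of $\bigwedge^kV$ is negated by every $s\in K$ exactly when it is divisible by $\bigwedge_{s\in K}\alpha_s$. By Frobenius reciprocity, the dimension of $\operatorname{Hom}_W(\bigwedge^kV,\Ind_{W_K}^W\sgn)$ is thus the number of $k$-subsets of $\Sigma$ that contain $K$. Inverting \eqref{ind}, we find that $\operatorname{Hom}_W(\bigwedge^kV,\rho_S)$ is nonzero exactly when $|S|=k$. This gives the first assertion.

For the second, take the simple roots $\varepsilon_{r+1}-\varepsilon_r$ $(r<n)$ and $-\sqrt2\,\varepsilon_n$, and let $\xi^0=(-n,\ldots,-1)$. The points $\xi$ are the signed permutations, and the descent pattern is the pattern of $\xi_1,\ldots,\xi_n,0$. The number of signed permutations with descent pattern $x$ and $j$ positive entries is therefore $\binom njE_x(n+1-j)$.

For a representation $\rho$, let $\dim_j\rho$ be the total dimension of the joint eigenspaces of the $n$ coordinate sign changes on which exactly $j$ of them act as $-1$. Write $W_K=S_{a_1}\times\cdots\times S_{a_l}\times B_a$, with $a\ge0$. Restricted to the group of sign changes, $\Ind_{W_K}^W\sgn$ has one summand for each ordered set partition with block sizes $a_1,\ldots,a_l,a$. That summand consists of the characters equal to $-1$ on every coordinate of the last block, once each. Hence
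\[
\dim_j\Ind_{W_K}^W\sgn=\frac{n!}{a_1!\cdots a_l!\,a!}\binom{n-a}{j-a}.
\]
This is also the number of signed permutations with $j$ positive entries whose descent set contains $K$, for these decrease on each block and are positive on the last. Inverting \eqref{ind} again gives
\begin{equation}\label{row}
\dim_j\rho_x=\binom njE_x(n+1-j)\qquad(0\le j\le n),
\end{equation}
and the assertion follows. \bsq

\medskip
Now let $x$ be the prefix of length $n$ of $c(\theta)$, with $\theta$ irrational, and suppose that $\rho_x$ is contained in $\rho_{x'}$. Choose a fraction $(k+1)/(N+1)$ in lowest terms, with $N>n$, so close to $\theta$ that $d(N,k)=xy$ for some word $y$. The rule \eqref{plow} preserves inequalities between rows, so Proposition~\ref{pr6} gives $\beta(xy)\le\beta(x'y)$. But $x'y$ also has $k$ ones, and $xy$ is a palindrome. Proposition~\ref{pr5} forces $x'=x$. Thus the characteristic words give maximal and pairwise nonisomorphic representations. They are counted by the Farey intervals of order $n+1$, and (b) is proved. \bsq

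\medskip
The reversal law also applies when the row lengths of a ribbon are prescribed and only their order may vary. Write $r(\alpha)$ for the Schur function of the ribbon whose sequence of row lengths is $\alpha$.

\begin{theorem}\label{th4}
Let $\lambda_1\ge\cdots\ge\lambda_l$ be positive integers, and order their rearrangements $\alpha$, taken up to reversal, by comparing the $r(\alpha)$ under $\succ$.

{\rm(a)} The arrangement $(\lambda_1,\lambda_3,\lambda_5,\ldots,\lambda_6,\lambda_4,\lambda_2)$ lies strictly below all the others.

{\rm(b)} If the $\lambda_i$ take at most three values, one arrangement lies strictly above all the others.
\end{theorem}

\paragraph{Proof.}
Compare sequences of row lengths lexicographically, after appending $\infty$ to each. A factorization $\alpha=\tilde uvw$, with $v$ nonempty, gives a factorization $xzy$ of the pattern, where
\[
\tilde x=10^{u_1-1}10^{u_2-1}\cdots,\qquad z=0^{v_1-1}10^{v_2-1}\cdots,\qquad y=10^{w_1-1}10^{w_2-1}\cdots.
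\]
Here $u<w$ if and only if $\tilde x>y$, and $v<\tilde v$ if and only if $z>\tilde z$. So for $v\ne\tilde v$ and $u\ne w$, Theorem~\ref{th1} says that
\begin{equation}\label{rows}
r(\tilde uvw)\succ r(\tilde u\tilde vw)\quad\text{if}\quad(v<\tilde v\iff w<u),
\end{equation}
and that the opposite inequality holds otherwise.

(a) We put the parts in place one at a time. Suppose that the arrangement is $\tilde u\,t\,u'$, where $u=(\lambda_{p-2},\lambda_{p-4},\ldots)$, $u'=(\lambda_{p-1},\lambda_{p-3},\ldots)$, and $t$ is a rearrangement of $\lambda_p,\ldots,\lambda_l$. For $p=1$ this is no restriction. If $t$ does not begin with the value $\lambda_p$, let $v$ be its shortest prefix that ends in this value, and let $w$ be everything after $v$. Then $v<\tilde v$. Also $w$ is at least as long as $u$, and $w_i\le u_i$ whenever $u_i$ is defined, so $w\le u$.

Reversing $v$ therefore strictly decreases $r$, unless $w=u$, in which case it reverses the whole arrangement. Now $\lambda_p$ is in place, and read backwards the arrangement has the required form for $p+1$. The process ends at the stated arrangement or its reverse.

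(b) By \eqref{rows}, any arrangement can be increased by reversals until every factorization with $v\ne\tilde v$ and $u\ne w$ satisfies $v<\tilde v\iff w<u$. De Luca, Edson and Zamboni \cite[Theorem~1]{DEZ23} proved that a finite sequence over an ordered alphabet of three letters has exactly one rearrangement with this property, up to reversal. \bsq

\paragraph{Remark.}
Part (a) is the counterpart of Ramharter's minimum for semi-regular continuants \cite{Ram83}. For rows of lengths $a$ and $a+1$, McNamara and van Willigenburg conjectured that this arrangement is the only minimal one \cite[\S5.3]{MvW12}. Tom and van Willigenburg \cite{TvW18} showed that it is minimal, and (a) supplies the uniqueness.

\begin{exam}\label{ex1}
{\rm
The number of permutations with pattern $x$ and a given cycle type is the inner product of $r_x$ with a Schur-positive function \cite{GR93}. So the inequalities of Theorem~\ref{th1} hold, weakly, within every conjugacy class. They also hold within every union of Knuth classes, for instance among the permutations whose longest increasing subsequence has a given length.
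}
\end{exam}

\begin{exam}\label{ex2}
{\rm
For $n=2,3,4,\ldots$ the group $B_n$ has $4,6,10,12,18,22,\ldots$ maximal descent representations. For $B_4$, the five with $\theta<\frac12$ are
\[
\begin{array}{c|c|c|c}
\theta&x&E_x&\dim\rho_x\\ \hline
(0,\,1/5)&0000&0~0~0~0~1&1\\
(1/5,\,1/4)&0001&1~1~1~1~0&15\\
(1/4,\,1/3)&0010&0~1~2~3~3&31\\
(1/3,\,2/5)&0100&0~0~1~3~5&23\\
(2/5,\,1/2)&0101&5~5~4~2~0&57
\end{array}
\]
and the other five come from exchanging $0$ and $1$. The last dimension is the Springer number of $B_4$. The patterns $0010$ and $0100$ differ by a reversal, but by \eqref{row} neither representation contains the other.
}
\end{exam}

\begin{exam}\label{ex3}
{\rm
The diagram of $D_n$ has a leg of $n-2$ nodes ending at the branch node. So at most $4(\varphi(1)+\cdots+\varphi(n-1))$ of its $2^n$ descent sets are maximal, and every descent class that is largest for its number of descents occurs among these candidates. The condition on legs is no longer sufficient. In $D_4$ every set satisfies it, yet by Theorem~\ref{th2} the representation of a single outer node is properly contained in that of the central node. We leave open the exact list for $D_n$.
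}
\end{exam}

\end{document}
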